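\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Or}{\mathrm{P\Omega}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\Fi}{\mathrm{Fi}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{No Suzuki group is involved in the Monster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that $\Sz(8)$ is not a subquotient of the Monster, and we list the $72$ non-abelian simple groups that are. We also prove, by hand, that the Monster has exactly two conjugacy classes of subgroups isomorphic to the Borel subgroup of $\Sz(8)$. This gives an independent proof of Wilson's theorem that $\Sz(8)$ is not a subgroup.
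\end{abstract}

\maketitle

\section{Introduction}
The subgroups of the Monster $\MM$ have been studied ever since its construction by Griess \cite{Griess} and Conway \cite{Conway}. The local subgroups were treated in \cite{oddlocals,MSh}, and the non-local problem was reduced to a short list of simple groups in \cite{Anatomy2}. One of these was $\Sz(8)$, and Wilson \cite{Sz8,Sz8pub} concluded, with the help of a computation in the Held group, that it is not a subgroup of $\MM$. Dietrich, Lee and Popiel \cite{DLP} have since completed the list of maximal subgroups, in which $59{:}29$ now replaces $\PSL_2(59)$ \cite{DLPP}.

A group is \emph{involved} in $\MM$ if it is a quotient of a subgroup of $\MM$. Wilson's theorem does not say whether $\Sz(8)$ is involved, because a non-split extension by $\Sz(8)$ need not contain $\Sz(8)$. We settle this question, and then the same question for every simple group. Notation mostly follows the {\sc Atlas} \cite{Atlas}.

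\begin{theorem}\label{noSz}
No Suzuki group $\Sz(q)$, $q\ge 8$, is involved in $\MM$. Every subgroup of $\MM$ of order prime to $3$ is soluble.
\end{theorem}

\begin{theorem}\label{list}
Exactly $72$ non-abelian simple groups are involved in $\MM$:
\begin{itemize}
\item $A_n$ for $5\le n\le 12$;
\item $\PSL_2(q)$ for $q=7,8,11,13,16,17,19,23,25,29,31,41,49,71,81$;
\item $\PSL_3(3)$, $\PSL_3(4)$, $\PSL_3(5)$, $\PSL_4(3)$, $\PSL_5(2)$;
\item $\PSU_3(q)$ for $q=3,4,5,8$, and $\PSU_4(2)$, $\PSU_4(3)$, $\PSU_5(2)$, $\PSU_6(2)$;
\item $\PSp_4(4)$, $\PSp_6(2)$, $\PSp_8(2)$, $\Or_7(3)$, $\Or_8^\pm(2)$, $\Or_8^\pm(3)$, $\Or_{10}^\pm(2)$;
\item $G_2(3)$, $G_2(4)$, ${}^3D_4(2)$, ${}^2F_4(2)'$, $F_4(2)$, ${}^2E_6(2)$;
\item the $20$ sporadic groups other than $\mathrm{J}_1$, $\mathrm{J}_3$, $\mathrm{J}_4$, $\mathrm{Ly}$, $\mathrm{O'N}$, $\mathrm{Ru}$.
\end{itemize}
\end{theorem}

Most of the paper concerns the Borel subgroup $B=T\gen h\cong 2^{3+3}{:}7$ of $\Sz(8)$. Here $T$ is a Sylow $2$-subgroup, with centre $Z\cong 2^3$, and $h$ has order $7$. Whether $B$ embeds in $\MM$ is left undecided in \cite{Sz8}. We determine all such subgroups.

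\begin{theorem}\label{borel}
There are exactly two conjugacy classes of subgroups of $\MM$ isomorphic to $B$. In both, the normalizer of $Z$ is the maximal subgroup of shape $2^{3+6+12+18}.(\PSL_3(2)\times 3S_6)$.
\end{theorem}

Theorem~\ref{borel} leads to a new proof of Wilson's theorem, and there is a reason for not simply quoting that theorem. Lemmas 4 and 10 of \cite{Sz8} treat $T/Z$ and $Z$ as isomorphic modules for $\gen h$, whereas they are dual and not isomorphic. Lemma 3 of \cite{Sz8} uses the statement that $\Or_8^+(2)$ does not contain $B$, whereas it does (Lemma~\ref{exist} below). These remarks concern the arXiv text, which we have not compared with the journal version \cite{Sz8pub}.

We do keep two ideas from \cite{Sz8}. One is the division into three orbits in Lemma~\ref{pair}, with the elimination of one of them. The other is the plan of producing a non-trivial centralizer in the last case, where we replace the computation in the Held group by a comparison of orders. The language of singular subgroups is that of Meierfrankenfeld and Shpectorov \cite{MSh}.

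The four-groups in $Z$ have one of three types, called (a), (b), (c) in \cite{Sz8}. Section~\ref{secc} excludes type (c), and Sections~\ref{octad}--\ref{secb} exclude type (b). Section~\ref{seca} treats type (a) and proves Theorem~\ref{borel}. None of this involves a machine calculation. In Section~\ref{sections} we deduce Theorems~\ref{noSz} and~\ref{list} by inspecting known lists of maximal subgroups, some of which were obtained by computer.

\section{The Borel subgroup and the $2$-local subgroups}
\label{facts}
Identify $T/Z$ and $Z$ with $\F_8$ so that $h$ acts as multiplication by $\eta$ and $\eta^3$ respectively, and squaring is $u\mapsto u^3$. The commutator map is then $u^2v+uv^2$. These data determine $B$ up to isomorphism, and they have the following consequences.
\begin{itemize}
\item[(B1)] The group $\gen h$ is transitive on the involutions of $Z$, and on the four-groups in $Z$. The conjugates of $h$ generate $B$.
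\item[(B2)] The $\gen h$-modules $T/Z$ and $Z$ are dual and not isomorphic.
\item[(B3)] Squaring is a bijection $T/Z\to Z$. If $x^2=z\ne1$, then $[x,T]$ has order $4$ and does not contain $z$.
\end{itemize}

Let $\Lambda$ be the Leech lattice and $W=\Lambda/2\Lambda$. The type of a vector modulo $2$ defines a quadratic form $\varphi$ on $W$, with bilinear form $(\,,\,)$. A \emph{cross} is a class of type $4$. Any cross $\bar d$ is the class of $(8,0^{23})$ in suitable standard coordinates, which we call \emph{adapted} to $\bar d$. Its stabilizer in $\Co_1$ is $2^{11}{:}\Mat_{24}$. The normal $2^{11}$ consists of the \emph{sign changes for} $\bar d$, and is identified with $\bar\CC$, the Golay code $\CC$ modulo complementation.

The vectors with all coordinates divisible by $4$ give a totally singular $12$-space $A_d$ in $W$. The quotient $A_d/\gen{\bar d}$ is the even cocode $\CC^*$, which is dual to $\bar\CC$. The crosses $\bar e\neq\bar d$ in $A_d$ are the elements that map to sextets. Taking inner products with the vectors of such a cross gives the following.
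\begin{itemize}
\item[(L)] An element of $A_d$ lies in $A_e$ if and only if it meets the six tetrads of the sextet of $\bar e$ with the same parity.
\end{itemize}
We say that a conjugate of a sign change has \emph{octad type} or \emph{dodecad type}. These are the $\Co_1$-classes $2A$ and $2C$, with centralizers $2^{1+8}.\Or_8^+(2)$ and $2^{11}{:}\Mat_{12}.2$. From now on the names $2A$ and $2B$ refer to classes of $\MM$.

We use the following known facts. The first two are part of Conway's construction \cite{Conway}. For the next two see \cite{MSh}; the chief factors in (M4) are also recorded in \cite[Section 8]{Sz8}.

\medskip\noindent(M1) For $z\in2B$, the group $Q_z=O_2(C(z))$ is extraspecial, $W_z=Q_z/\gen z$ is a copy of $W$, and $G_z=C(z)/Q_z\cong\Co_1$. Vectors of type $2$, $3$, $4$ lift respectively to $2A$-elements, elements of order $4$, and $2B$-elements. A bar denotes the image in $W_z$.

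\medskip\noindent(M2) For distinct $z,d\in 2B$ we have $d\in Q_z$ if and only if $z\in Q_d$. Suppose this holds. Then $Q_z\cap Q_d$ is the preimage of $A_d\le W_z$, and $C(\gen{z,d})=P.\Mat_{24}$, where $P=P(z,d)$ has shape $2^{2+11+22}$. An element $y$ of $C(\gen{z,d})$ lies in $P$ exactly when its image in $G_z$ is a sign change $a(y)$ for $\bar d$, and also exactly when its image in $G_d$ is a sign change $b(y)$ for $\bar z$. An element $y\in P$ lies in $Q_z$, $Q_d$, $Q_{zd}$ if and only if $a(y)=0$, $b(y)=0$, $a(y)=b(y)$ respectively. We have $Q_d\cap C(z)\le P$, and the element of $Q_d$ given by the vector $(2^8,0^{16})$ on an octad $O$ has $a(y)=O$. For $y\in P$ and $\delta\in Q_z\cap Q_d$,
\[
y^2\equiv a(y)\cap b(y)\ \text{ in }\ \CC^*=(Q_z\cap Q_d)/\gen{z,d},\qquad
[\delta,y]=d^{|\delta\cap a(y)|}z^{|\delta\cap b(y)|}.
\]

\medskip\noindent(M3) A $2B$-pure four-group $\gen{z,y}$ has type (a), (b) or (c) according as the image of $y$ in $G_z$ is trivial, of octad type or of dodecad type. No other case occurs, and the type does not depend on the choice of $z$ in the four-group.

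\medskip\noindent(M4) A $2B$-pure elementary abelian group is \emph{singular} if all its four-groups have type (a). The singular subgroups $E\cong2^3$ form one conjugacy class. The normalizer $N=N(E)$ has normal subgroups $1<E<Y<Y'<O_2(N)$, and $N/O_2(N)\cong\PSL_3(2)\times3S_6$ acts on the successive quotients as
\[
E\otimes1,\qquad 1\otimes 6,\qquad E^*\otimes4,\qquad E\otimes 6.
\]
Here $4$ is the natural module for $S_6\cong\mathrm{Sp}_4(2)$. By (L), the normal subgroup $\bigcap_{1\ne e\in E}Q_e$ has order $2^9$, so it equals $Y$.

\medskip
There is no $2A$-pure $2^3$ in $\MM$. Indeed, the $2A$-pure four-groups containing a given $2A$-element correspond to the $\{3,4\}$-transpositions of the Baby Monster $\BB$, and the product of two of these is never a third. So if $B\le\MM$ then $Z$ is $2B$-pure, and by (B1) its four-groups all have the same type. We call this the type of $Z$. In Sections~\ref{secc}, \ref{locate} and~\ref{secb} we assume that $B\le \MM$.

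\section{Eliminating type (c)}
\label{secc}
The alternating form in the next proof was suggested by the degree $3$ cohomology class studied in \cite{JF}, but we do not use that theory.

\begin{lemma}\label{notc}
The group $Z$ does not have type {\rm(c)}.
\end{lemma}
\begin{proof}
Suppose it does. Let $U=\gen{z,y}$ be a four-group in $Z$, and let $t$ be the image of $y$ in $G_z$. The space $[W,t]$ comes from the lattice vectors supported on a dodecad, so it has dimension $12$ and equals $C_W(t)$. Hence every involution in $yQ_z$ is $Q_z$-conjugate to $y$ or $yz$. By the Frattini argument, the image of $C(U)$ in $G_z$ has index at most $2$ in $C_{G_z}(t)=2^{11}{:}\Mat_{12}.2$.

For $g\in C(U)$, put $\beta_g(z,y)=0$ if the images of $g$ and $y$ in $G_z$ lift to commuting elements of $2.\Co_1$, and $\beta_g(z,y)=1$ otherwise. The outer half of $2^{11}{:}\Mat_{12}.2$ swaps the dodecad with its complement, and so swaps the two lifts of $t$. Thus $\beta_g(z,y)=1$ exactly when $g$ induces an outer automorphism on the unique non-abelian chief factor $\Mat_{12}$ of $C(U)$. This condition depends only on $g$ and $U$, so $\beta_g(z,y)=\beta_g(y,z)$.

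Now let $g\in T$, and extend $\beta_g$ by zero to linearly dependent pairs in $Z$. It is additive in the second variable, so it is an alternating bilinear form. Then $g\mapsto\beta_g$ is an $h$-equivariant homomorphism from $T$ to $\bigwedge^2Z^*\cong Z$. By (B2) it is zero.

Fix an involution $z\in Z$. By (B3) we have $T\cap Q_z=\gen z$. Let $\hat T$ and $\hat Z$ be the preimages in $2.\Co_1$ of the images of $T$ and $Z$ in $G_z$. They have orders $64$ and $8$, and we have just shown that $\hat Z$ is central in $\hat T$. Let $\chi$ be the character of $\Lambda$. It vanishes on $\hat Z\setminus\{\pm1\}$, so each character $\lambda$ of $\hat Z$ with $\lambda(-1)=-1$ has an eigenspace of dimension $6$.

Choose $x\in T$ with $x^2=z$, and let $\hat x\in\hat T$ correspond to $x$. By (B3), $[\hat x,\hat T]$ is a non-trivial subgroup of $\hat Z$, so we may choose $\lambda$ to be non-trivial on it. Let $\theta$ be the character of $\hat T$ on the $\lambda$-eigenspace. Since $\hat x$ is conjugate to some $\hat xs$ with $\lambda(s)=-1$, the character $\theta$ vanishes on $\hat x\hat Z$.

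Every element $g$ of $\hat T$ outside $\gen{\hat x,\hat Z}$ has order $4$, and $g^2$ has dodecad type. So $(g-1)^2$ has rank $12$ on $W$, and $W$ is a free $\F_2\gen g$-module. Hence $\Lambda\otimes\mathbb Z_2$ is free over $\mathbb Z_2\gen g$, and $\chi(g)=0$. As $\theta(g)=\frac18\sum_{s\in\hat Z}\lambda(s)\chi(gs)$, we get $\theta(g)=0$. Thus $\theta$ vanishes outside $\hat Z$, and its norm is $8\cdot 6^2/64=9/2$. This is impossible.
\end{proof}

\section{Involutions of octad type}
\label{octad}
Let $t\in\Co_1$ have octad type. Its lifts have an eigenlattice $L_t\cong\sqrt2E_8$, whose image in $W$ is $W_t=[W,t]$. The form $\varphi$ vanishes on $W_t$, and $C_W(t)=W_t^\perp$. The space $W_t\cong E_8/2E_8$ also carries a non-degenerate quadratic form $\psi$, coming from $E_8$. Its non-zero singular vectors are the crosses in $W_t$, and these are exactly the crosses for which $t$ is a sign change.

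\begin{lemma}\label{common}
Let $d\in 2B$, and let $U=\gen{u,u'}\le Q_d$ be a $2B$-pure four-group that is not of type {\rm(a)}. Then no non-trivial element of $G_d$ is a sign change for both $\bar u$ and $\bar u'$.
\end{lemma}
\begin{proof}
We have $d\notin U$, so $\bar u$ and $\bar u'$ are distinct crosses. Use coordinates adapted to $\bar u$. If the sign change on an octad or dodecad $C$ is also a sign change for $\bar u'$, then some vector of type $4$ in $\bar u'$ is supported on $C$. It has shape $(4^4)$ or $(6,2^7)$, up to signs. In the first case $u'\in Q_u$, and in the second $uu'\in 2A$.
\end{proof}

Let $z\in2B$, and let $y\in C(z)$ be an involution whose image $t$ in $G_z$ has octad type. For $p\in Q_z$, the commutator $[p,y]$ is inverted by $y$ and has order at most $2$. So $y$ centralizes the preimage of $W_t$. Hence there is a vector $q\in C_W(t)$, unique modulo $W_t$, such that
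\[
[u,y]=z^{(\bar u,q)}\quad\text{whenever }u\in Q_z\text{ and }\bar u\in C_W(t).
\]
Call a cross $\bar d\in W_t$ \emph{good for} $y$ if $y$ lies in $Q_d$ or $Q_{dz}$, where $d$ and $dz$ are the two lifts of $\bar d$.

\begin{lemma}\label{good}
With this notation:
\begin{enumerate}
\item a cross $\bar d\in W_t$ is good for $y$ if and only if $q$ is perpendicular to $A_d\cap C_W(t)$;
\item $\varphi(q)=0$;
\item $W_t$ has a maximal $\psi$-singular subspace whose non-zero vectors are all good for $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) As $y$ centralizes $d$, it lies in $P(z,d)$, and $a(y)$ is an octad $O$. By the commutator formula in (M2), the condition on $q$ says that every $\delta\in\CC^*$ meeting $O$ evenly also meets $b(y)$ evenly. This means that $b(y)$ is $0$ or $a(y)$, that is, $y\in Q_d\cup Q_{dz}$.

(2) Let $\tilde q\in Q_z$ lift $q$. Then $y\tilde q$ centralizes the preimage of $C_W(t)$, and its square is $z^{\varphi(q)}$. The elements of $yQ_z$ with this centralizing property form one coset of the preimage of $W_t$, which is an elementary abelian group centralized by them. So they all have the same square, and $\varphi(q)$ depends only on $t$. We may therefore take $y$ to be the involution of $Q_d$ given by $(2^8,0^{16})$ on $O$. Then (1) gives $q\in (A_d\cap C_W(t))+W_t$, and $\varphi$ vanishes on this space.

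(3) If $q\in W_t$ then every cross in $W_t$ is good, so suppose not. The group $2^{1+8}.\Or_8^+(2)$ acts on the non-degenerate $8$-space $C_W(t)/W_t$, and the octad stabilizer in $\Mat_{24}$ induces a group involving $A_8$. So the full $\Or_8^+(2)$ is induced, and it is transitive on the non-zero singular vectors. By (2) we may choose coordinates, adapted to some $\bar d\in W_t$, in which $t$ is the sign change on $O$ and $q=(4^2,0^{22})$ is supported on a pair outside $O$.

Exactly seven sextets refine $O$ and have this pair inside a tetrad. Together with $0$ they form a subspace of $\CC^*$. Its preimage in $A_d$ is a $4$-space in $W_t$ whose non-zero vectors are crosses $\bar e$. Each of them satisfies $q\in A_e$ by (L), and so is good by (1).
\end{proof}

\section{Placing $Z$ in an extraspecial group}
\label{locate}
In this section and the next, $Z$ has type (b). Write $Z=\gen{z,y_1,y_2}$ and $y_3=y_1y_2$. Let $t_i$ be the image of $y_i$ in $G_z$, and let $L_i$, $W_i$, $q_i$ be the corresponding objects of Section~\ref{octad}. Since $t_1t_2$ has octad type, the lifts of $t_1$ and $t_2$ commute, and $L_1\cap L_2$ has rank $0$ or $4$.

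There is a cross in $W_1\cap W_2$. If the rank is $4$, then $L_1\cap L_2$ is an eigenlattice of an involution of $E_8$. So it contains two orthogonal minimal vectors, and their sum has type $4$. If the rank is $0$, then $\varphi$ vanishes on $W_1+W_2$, so $W_1\cap W_2\ne0$. This intersection contains no class of type $2$, since such a class has only two minimal vectors.

In coordinates adapted to any such cross, the $t_i$ are the sign changes on octads $O_i$. Let $J=J_z$ consist of $0$ and the crosses in $W_1\cap W_2$. There are two cases, and by (B1) the same case holds for every involution $z\in Z$.
\begin{itemize}
\item In the \emph{trio case} the $O_i$ are disjoint. Then $J=W_1\cap W_2$ is a $4$-space, made up of $(8,0^{23})$ and the crosses of the seven sextets refining the trio.
\item In the \emph{sextet case} $O_1\cap O_2$ is a tetrad. Then $J=[W_1,t_2]$ is the $2$-space spanned by $(8,0^{23})$ and the vector $(4^4,0^{20})$ on that tetrad.
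\end{itemize}

\begin{lemma}\label{inQ}
There is an element $d\in2B$ such that $Z\le Q_d$.
\end{lemma}
\begin{proof}
It is enough to find a cross $\bar d\in J$ that is good for all three $y_i$. For then one of $Q_d$, $Q_{dz}$ contains two of the $y_i$, as well as $z$.

\emph{The trio case.} The space $X=W_1+W_2$ is totally singular of dimension $12$, so $X=X^\perp=C_W(t_1)\cap C_W(t_2)$. For $p\in W$ we have $[p,t_3]=[p,t_1]+[p,t_2]$, and $q_3$ defines the same linear form on $X$ as $q_1+q_2$. Since $q_i$ is perpendicular to $W_i$,
\[
0=([p,t_3],q_3)=([p,t_2],q_1)+([p,t_1],q_2)=(p,[q_1,t_2]+[q_2,t_1]).
\]
So $[q_1,t_2]=[q_2,t_1]$, and this vector $v$ lies in $W_1\cap W_2=J$. By symmetry, and because $t_i$ fixes $q_i$, we have $[q_i,t_j]=v$ for all $i\ne j$.

Let $\bar d\in J$ be a cross with $v\in\gen{\bar d}$, and use coordinates adapted to it. The space $A_d\cap C_W(t_1)$ is spanned by $\bar d$, the vectors $(4^2,0^{22})$ supported within a single $O_j$, and one vector $u=(4^2,0^{22})$ meeting both $O_2$ and $O_3$. Note that $[u,t_2]=\bar d$. Each vector of the second kind is $[p,t_j]$ for some $p$ of shape $(2^8,0^{16})$. It is perpendicular to $q_1$, because $[q_1,t_j]\in\gen{\bar d}$ and $(p,\bar d)=0$. By Lemma~\ref{good}(1), $\bar d$ is good for $y_1$ if and only if $(u,q_1)=0$.

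If $v\ne0$, take $\bar d=v$. Then $q_1+u\in X$, so Lemma~\ref{good}(2) gives
\[
0=\varphi(q_1+u)=\varphi(q_1)+\varphi(u)+(u,q_1)=(u,q_1).
\]
Thus $v$ is good for $y_1$, and likewise for $y_2$ and $y_3$.

If $v=0$, then $q_1\in X$. The map $x\mapsto[x,t_2]$ induces an isomorphism $C_W(t_1)/X\to J$, so $(u,q_1)=0$ is a linear condition on $\bar d\in J$. The conditions for $y_1$, $y_2$, $y_3$ have a common non-zero solution in the $4$-space $J$.

\emph{The sextet case.} For a four-group $U\le Z$, let $\Delta(U)$ be the set of $e\in2B$ with $U\le Q_e$. Suppose first that $Z$ centralizes every $\Delta(U)$. Each cross good for $y_1$ lifts to an element of $\Delta(\gen{z,y_1})$. So $t_2$ centralizes the maximal $\psi$-singular subspace of $W_1$ given by Lemma~\ref{good}(3). That subspace is then $\psi$-perpendicular to $[W_1,t_2]=J$, and hence contains $J$. The same holds for $y_2$ and $y_3$, so any cross in $J$ will do.

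Otherwise there are $U$, $e\in\Delta(U)$ and $y\in Z\setminus U$ with $d=[e,y]\ne1$. We show directly that $Z\le Q_d$. Let $u$ be any involution in $U$. By (M2), $e\in Q_u$, and the image $t$ of $U$ in $G_u$ is a sign change for $\bar e$. Hence $d\in Q_u$ and $\bar d\in[W_t,y]=J_u$. It follows that $d\in2B$ and, as $u$ was arbitrary, that $U\le Q_d$. In particular $d\notin U$, so $\bar d$ is a cross in $J_u$.

Now $y$ centralizes $d$ and acts as a sign change for $\bar d$, so $y\in P(u,d)$. Its image in $G_d$ is therefore a sign change for $\bar u$. This holds for every involution $u\in U$, so the image is trivial by Lemma~\ref{common}. Thus $Z\le Q_d$.
\end{proof}

\section{Eliminating type (b)}
\label{secb}
\begin{lemma}\label{pair}
There is a singular four-group $\gen{d,e}$, centralized by $B$, such that $Z\le Q_d\cap Q_e$.
\end{lemma}
\begin{proof}
Let $D$ consist of $1$ and all $d\in2B$ with $Z\le Q_d$. By (M2), $D$ is the intersection of the preimage of $J_z$ with the seven groups $Q_u$, for $1\ne u\in Z$. It does not contain $z$. So $D$ is an elementary abelian group of order at most $16$, normalized by $B$. It is non-trivial by Lemma~\ref{inQ}, and singular by Lemma~\ref{common}.

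If $h$ acts non-trivially on $D$, then $E=[D,h]$ is a singular $2^3$, and $Z$ lies in the group $Y$ of (M4). But $h$ centralizes $Y/E$, so $Z=[Z,h]\le E$, contrary to the type of $Z$. Hence $h$ centralizes $D$, and so does $B$, by (B1).

Fix $1\ne d\in D$. The Frattini subgroup of $Q_d$ has order $2$, so $T\cap Q_d=Z$, and $B$ maps onto a Frobenius group $2^3{:}7$ in $G_d$. We now follow \cite[Lemmas 5, 6 and 8]{Sz8}. The Frobenius group lifts to $2.\Co_1$, so $h$ has non-zero fixed vectors in $\Lambda$. Thus $h$ maps to $\Co_1$-class $7B$, with centralizer $7\times\PSL_3(2)$.

The homogeneous $\gen h$-component $V$ of $W_d$ containing $\bar Z$ is $\F_8^3$, with $h$ acting as a scalar and $\PSL_3(2)$ acting naturally. The subspace $\bar Z$ is one of its $73$ points. These form orbits of lengths $7$, $42$ and $24$ under $\PSL_3(2)$. If $\bar Z$ is in the last orbit, then its stabilizer in $\Co_1$ has order divisible by $49$, and so lies in $(A_7\times\PSL_3(2)){:}2$ or $7^2{:}(3\times2A_4)$. This is impossible, since these groups have no subgroup $2^3{:}7$. So $\bar Z$ lies in one of the seven $2$-spaces of $V$ defined over $\F_2$, and these are permuted transitively by $\PSL_3(2)$.

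The element $h$ is conjugate into $\Mat_{24}$, so it fixes a cross $\bar e$. It has three non-trivial composition factors on $\CC^*$, exactly two of which are isomorphic. After applying an element that inverts $h$, if necessary, $A_e\cap V$ has dimension $2$ over $\F_8$. This space is invariant under an element of order $3$ in $C_{\Mat_{24}}(h)$. An element of order $3$ in $\PSL_3(2)$ has only one invariant $2$-space in $\F_8^3$, and it is defined over $\F_2$. We may therefore choose $\bar e$ so that $\bar Z\le A_e$. Then $Z\le Q_d\cap Q_e$, and $e\in D$.
\end{proof}

\begin{lemma}\label{notb}
The group $Z$ does not have type {\rm(b)}.
\end{lemma}
\begin{proof}
Suppose it does, and take $d$, $e$ as in Lemma~\ref{pair}. Then $B\le P.\Mat_{24}$ with $P=P(d,e)$, and we may regard $Z$ as a $3$-space of sextets in $\CC^*$. Let $\Sigma$ and $\Sigma'$ be two of these sextets. Their sum is a sextet, and by (L) the tetrads of one do not meet those of the other with constant parity. Of the four possible intersection matrices of two sextets \cite{Curtis}, this leaves only
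\[
\begin{pmatrix}
2&0&0&0&1&1\\0&2&0&0&1&1\\0&0&2&0&1&1\\0&0&0&2&1&1\\1&1&1&1&0&0\\1&1&1&1&0&0
\end{pmatrix}.
\]
Let $R_i$ and $C_i$ be the tetrads labelling the rows and columns. The octads $R_5\cup R_6$ and $C_5\cup C_6$ are disjoint, so they extend to a trio. The group $T$ fixes $\Sigma$ and $\Sigma'$, and hence each octad of this trio.

The first octad is refined by $\Sigma$ but not by $\Sigma'$, and the second by $\Sigma'$ but not by $\Sigma$. The third is not refined by $\Sigma$. It is refined by $\Sigma+\Sigma'$, whose tetrads $R_i+C_i$, $i\le4$, cover the first two octads. So each octad is refined by some but not all of the sextets in $Z$. By (B1), none of the three is fixed by $h$.

Suppose $T\not\le P$. Then $T$ acts on the $24$ points as a group $2^3$. Under $h$, its orbits of length $2$ or $4$ fall into cycles of length $7$. If it had no regular orbit, it would have seven orbits of length $2$ and ten fixed points, and its involutions would move only $8$ points. This does not happen in $\Mat_{24}$. So there is a regular orbit. It is fixed by $h$ and must be one of the three octads, a contradiction. Hence $T\le P$.

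Now $a$ and $b$ are $h$-homomorphisms from $T/Z$ to $\bar\CC$. Since $Z$ is central in $T$, the commutator formula in (M2) shows that their images lie in the annihilator $Z^\perp$. The module $T/Z$ has multiplicity at most $2$ in $\bar\CC$, and $\bar\CC/Z^\perp\cong Z^*\cong T/Z$. So both images lie in one irreducible submodule of $Z^\perp$, which we lift to a $3$-dimensional $h$-invariant subcode $\CC_1$ of $\CC$.

Let $w\in T\setminus Z$. Since $w^2=a(w)\cap b(w)$ is non-zero in $\CC^*$, the words $a=a(w)$ and $b=b(w)$ are independent. Extend them to a basis $a,b,c$ of $\CC_1$. On each of the three $7$-cycles of $h$, the code $\CC_1$ restricts either to zero or to the simplex code of length $7$ and weight $4$. Let $k$ be the number of non-zero restrictions. Then $k$ is $2$ or $3$, and $|a\cap b\cap c|=k$.

As $c\in Z^\perp$ and $a\cap b\in Z$, we must have $k=2$. Thus $a$ is an octad. Since $h$ is transitive on the $2$-spaces of $\CC_1$, the tetrad $a\cap c$ also represents a sextet in $Z$. But it meets two tetrads of the sextet of $a\cap b$ in two points each, and no row or column of the matrix has this form.
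\end{proof}

\section{Classifying the Borel subgroups}
\label{seca}
\begin{lemma}\label{exist}
The group $\Or_8^+(2)$, and hence $\MM$, has a subgroup isomorphic to $B$.
\end{lemma}
\begin{proof}
The stabilizer of a totally singular $3$-space is $2^{3+6}{:}\PSL_3(2)$. Its unipotent radical is a central extension of $\bigwedge^2V$ by $V\oplus V$, where $V$ is a natural module, with squaring map $(u,v)\mapsto u\wedge v$. Take $V=\F_8$, let $h$ be multiplication by $\eta$, and identify $u\wedge v$ with $u^2v+uv^2$. The preimage of $\{(u,\eta u):u\in\F_8\}$ is $h$-invariant, with squaring map $u\mapsto(\eta+\eta^2)u^3$. Together with $h$ it generates a copy of $B$. Finally, $\Or_8^+(2)<\Or_8^+(3)<\MM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{borel}]
Let $B\le\MM$. By Lemmas~\ref{notc} and~\ref{notb}, $Z$ is singular. We use (M4) with $E=Z$. The subgroups of order $7$ in $N$ are conjugate, so we may fix both $Z$ and $\gen h$. Since $h$ centralizes $C(Z)/O_2(N)\cong3S_6$, we have $T=[T,h]\le O_2(N)$. By (B2), $T\le Y'$.

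There is no non-zero $h$-invariant quadratic form on a sum of copies of $Z^*$. So the squaring map $Y'/Y\to Y/Z$ is zero, and $Y'/Z$ is elementary abelian. Put $V=[Y'/Z,h]\cong\F_8\otimes\F_2^4$, with $h$ acting as $\eta$. Then $T/Z$ is a point of this $4$-space over $\F_8$.

Squaring gives a map $s\colon V\to Z=\F_8$ that is quadratic over $\F_2$ and satisfies $s(\eta x)=\eta^3s(x)$. Hence $s(x)=\sum c_{ij}x_ix_j^2$ for unique $c_{ij}\in\F_8$. The group $C(Z\gen h)$ preserves $s$ and induces $\mathrm{Sp}_4(2)$ on $V$. So $s(x)$ is a scalar multiple of $f(x,x^\sigma)$, where $f$ is the symplectic form and $\sigma$ squares the coordinates. The scalar is non-zero by Lemma~\ref{exist}. Thus the point $\gen x$ gives a copy of $B$ if and only if $f(x,x^\sigma)\ne0$.

Let $R$ be the smallest subspace of $\F_2^4$ whose $\F_8$-span contains $x$. If $\dim R=1$, then $f(x,x^\sigma)=0$. If $\dim R$ is $2$ or $3$, then $x_1$ and $x_2$ are independent over $\F_2$ in any basis of $R$, so $x_1x_2^2+x_1^2x_2\ne0$. Hence $f(x,x^\sigma)\neq0$ exactly when $R$ is a hyperbolic $2$-space or a $3$-space.

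The group $\mathrm{Sp}_4(2)$ is transitive on the subspaces of each kind. The stabilizer of $R$ induces $S_3$ or $S_4$ on $R$, and this acts regularly on the $6$ or $24$ points belonging to $R$. So there are two orbits of suitable points, of lengths $120$ and $360$. If two of the resulting copies of $B$ are conjugate in $\MM$, then they are conjugate by an element normalizing $Z$ and $\gen h$. Such an element preserves $\dim R$, so the two orbits give distinct classes.
\end{proof}

\begin{lemma}\label{cent}
If $B\le\MM$ and $g\in\MM$ normalizes $\gen h$, then $\gen{Z,Z^g,h}$ is centralized by an element of order $2$, $3$ or $5$.
\end{lemma}
\begin{proof}
By (M4) and coprime action, $K=C(Z\gen h)$ has order $2^6\cdot|3S_6|=138240$. The centralizers of elements of order $7$ in $\MM$ are $7\times\He$ and $7^{1+4}{:}2A_7$. As $2^{10}$ divides $|K|$, we have $C(h)=7\times\He$. Both $K$ and $K^g$ have order prime to $7$, so they lie in $\He$. Now
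\[
|K|\,|K^g|=19110297600>4030387200=|\He|,
\]
so $K\cap K^g\ne1$.
\end{proof}

\section{Listing the simple groups involved}
\label{sections}
Let $\mathcal L$ be the set of $71$ groups other than $\MM$ listed in Theorem~\ref{list}. If a simple group is involved in a finite group, then it is involved in a composition factor. Hence a simple group properly involved in a simple group $G$ is involved in a composition factor of a maximal subgroup of $G$.

\begin{lemma}\label{closed}
Every non-abelian simple group involved in a member of $\mathcal L$ belongs to $\mathcal L$.
\end{lemma}
\begin{proof}
By induction on the order, it suffices to check that for each $G\in\mathcal L$ the non-abelian composition factors of the maximal subgroups of $G$ lie in $\mathcal L$. This is read off from the known lists. For the sporadic groups these are in \cite[Chapter 5]{FSG}. The classical groups all have dimension at most $10$, and are covered by \cite{BHR}. For $F_4(2)$ and ${}^2E_6(2)$ see \cite{F42} and \cite{CST,2E62}. The alternating groups and the four remaining exceptional groups are in \cite{Atlas}.

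Table~\ref{tab} records the outcome. The row for $G$ gives the non-abelian composition factors of maximal subgroups of $G$ that do not occur in an earlier row. The members of $\mathcal L$ without a row of their own give no factors beyond those in the table. The entries in the second column are exactly the members of $\mathcal L$. The first row serves here only as a list of groups, so nothing about the maximal subgroups of $\MM$ is used.
\end{proof}

\begin{table}[ht]
\caption{New composition factors of maximal subgroups}\label{tab}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|p{9.3cm}|r}
$G$&New factors&Number\\\hline
$\MM$&$\BB$, $\Co_1$, $\Fi_{24}'$, $\mathrm{Th}$, $\mathrm{HN}$, $\He$, $\mathrm{Suz}$, $\mathrm J_2$, $\Mat_{24}$, $\Mat_{12}$, $\Mat_{11}$, ${}^2E_6(2)$, $\Or_{10}^+(2)$, $\Or_8^+(3)$, $\Or_8^-(3)$, $\PSp_4(4)$, $\PSU_3(4)$, $\PSU_3(5)$, $\PSU_3(8)$, $\PSL_5(2)$, $\PSL_3(3)$, $\PSL_3(5)$, $A_5$, $A_6$, $A_7$, $A_{12}$, and $\PSL_2(q)$ for $q=7,11,13,19,25,29,41,71$&34\\
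$\BB$&$\Co_2$, $\Fi_{23}$, $\Fi_{22}$, $\mathrm{HS}$, $\Mat_{22}$, $F_4(2)$, ${}^2F_4(2)'$, $\PSp_8(2)$, $\PSU_4(2)$, $\PSU_4(3)$, $\PSL_3(4)$, and $\PSL_2(q)$ for $q=17,31,49$&14\\
$\Co_1$&$\Co_3$, $G_2(4)$, $\Or_8^+(2)$, $\PSU_6(2)$, $\PSU_3(3)$, $A_8$, $A_9$&7\\
$\Fi_{24}'$&$\Or_{10}^-(2)$, $\Or_7(3)$, $\PSU_5(2)$, $G_2(3)$, $\PSL_2(8)$&5\\
$\Co_2$&$\mathrm{McL}$, $\Mat_{23}$, $\PSp_6(2)$&3\\
$\mathrm{Th}$&${}^3D_4(2)$&1\\
${}^2E_6(2)$&$\Or_8^-(2)$&1\\
$\Or_8^-(3)$&$\PSL_4(3)$, $\PSL_2(81)$&2\\
$\Mat_{24}$&$\PSL_2(23)$&1\\
$\PSp_4(4)$&$\PSL_2(16)$&1\\
$A_{12}$&$A_{10}$, $A_{11}$&2\\\hline
\end{tabular}
\end{table}

We can now recover Wilson's theorem.

\begin{lemma}\label{notsub}
No subgroup of $\MM$ is isomorphic to $\Sz(8)$.
\end{lemma}
\begin{proof}
Let $S$ be such a subgroup, with Borel subgroup $B$, and let $g\in S$ invert $h$. The only maximal subgroup of $S$ containing $Z\gen h$ is $B$, and $Z^g\not\le B$. So $S=\gen{Z,Z^g,h}$. By Lemma~\ref{cent}, $S$ centralizes an element of order $2$, $3$ or $5$. The non-abelian composition factors of the centralizers of such elements are $\BB$, $\Co_1$, $\Fi_{24}'$, $\mathrm{Suz}$, $\mathrm{Th}$, $\mathrm{HN}$ and $\mathrm J_2$. These lie in $\mathcal L$ and $\Sz(8)$ does not, contrary to Lemma~\ref{closed}.
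\end{proof}

\begin{proof}[Proof of Theorems~\ref{noSz} and~\ref{list}]
The maximal subgroups of $\MM$ are listed in \cite[Table 1]{DLP} and \cite[Table 1]{DLPP}. That classification takes the statement of Lemma~\ref{notsub} as an input, and we have now proved it independently. The non-abelian composition factors of these subgroups are the $34$ groups in the first row of Table~\ref{tab}. By Lemma~\ref{closed}, every non-abelian simple group properly involved in $\MM$ lies in $\mathcal L$.

Conversely, each group heading a later row of the table occurs in an earlier row. So every member of $\mathcal L$ is involved in $\MM$, and Theorem~\ref{list} follows.

All $72$ groups have order divisible by $3$, while the Suzuki groups do not. This proves Theorem~\ref{noSz}.
\end{proof}

\end{document}
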